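\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hI}{\widehat{I}}

\begin{document}
\title{\bf\Large The steady state of a heterogeneous multiserver queue\\ in the Halfin--Whitt regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary number $L$ of customers in a $GI/G/k$ queue whose servers have different service time distributions, when $k$ is large and the spare capacity is of order $\sqrt k$. The distributions have densities and finite variances, and come from a finite set or from a suitable compact family. For every rule of selecting idle servers, we prove that $(L-k)/\sqrt k$ is tight and that all its limit points have the same explicit tail decay rate. For random selection, longest idle server first and static priorities, we prove that it converges. The limit is the unique stationary solution of a convolution equation with Gaussian input. If the spare capacity is $o(\sqrt k)$ and third moments are bounded, the exponential heavy traffic limit holds for every rule. This queue lacks the monotonicity of a queue with identical servers. We use instead two positivity properties of renewal measures that survive mixing.
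\end{abstract}

\section{Introduction}

A $GI/G/k$ queue is called heterogeneous if its $k$ servers, which share one first-come first-served (FCFS) line, have service time distributions of their own. Our subject is the stationary number $L$ of customers in this queue. For fixed $k$, Miyazawa \cite{Miya} obtained the tail decay rate of $L$ and its exponential heavy traffic limit from one martingale. Neither answer depends on how a customer selects an idle server. In Section 5.2 of that paper he named the Halfin--Whitt regime as a hard problem, because his stationary equations say little about the number of busy servers. In this regime, $k\to\infty$ and the traffic intensity $\rho$ is at a distance of order $k^{-1/2}$ from one. It is the usual regime for modeling large service systems, whose servers are neither identical nor exponential.

We solve this problem for service time distributions with densities and finite variances. Finitely many server types need no further condition, and a continuum of types is allowed under a uniformity condition. Theorem~\ref{thr:tail} shows that $(L-k)/\sqrt k$ is tight under every selection rule, and that the tail decay rate of its limit points does not depend on the rule. Theorem~\ref{thr:HW}, the main result, shows that it converges under the standard rules and identifies the limit, which does depend on the rule. Theorem~\ref{thr:heavy} shows, with a third moment, that the exponential limit of \cite{Miya} remains valid under every rule as long as $\sqrt k(1-\rho)\to0$.

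Earlier steady-state limit theorems in this regime concern either identical or exponential servers. For identical servers, they are due to Halfin and Whitt \cite{HW} for exponential service times, Jelenkovi\'c et al.\ \cite{JMM} for deterministic ones, Gamarnik and Mom\v{c}ilovi\'c \cite{GM} for lattice distributions with finite support, and Aghajani and Ramanan \cite{AR} under smoothness and moment conditions. Reed \cite{Reed} and Kaspi and Ramanan \cite{KR} obtained process limits. Gamarnik and Goldberg \cite{GG} proved tightness and the upper bound in the tail decay rate conjectured in \cite{GM}, with the lower bound for Poisson arrivals. For heterogeneous exponential servers, the limits are one-dimensional diffusions; see Armony \cite{Armony}, Atar \cite{Atar}, and B\"uke and Qin \cite{BQ}. Bounds of order $1/(1-\rho)$ on the mean queue length were proved by Li and Goldberg \cite{LG} and by Hong \cite{Hong}. The latter also treats heterogeneous servers, assuming bounded mean residual service times. We know of no steady-state limit theorem in this regime for heterogeneous servers with general distributions.

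The obstacle is a loss of monotonicity. With identical servers, an extra customer can only delay the others, and the limit equation of \cite{Reed} preserves order. With heterogeneous servers, an extra customer may occupy a slow server and so leave a fast one to the next customer. In the limit equation, the renewal measure of the service time distribution is replaced by a mixture of renewal measures. Such a mixture need not be a renewal measure, and the order-preserving form of the equation is lost (see Remark~\ref{rem:mixture}).

We first derive an exact equation for the stationary queue from a martingale built on the renewal densities. We then use two properties of a renewal measure that do pass to mixtures. First, its density is nonnegative and differs from a positive constant by an integrable function. After exponential smoothing in time, this gives a contraction inequality for the number of idle servers, whatever the selection rule. Second, the real part of its Fourier transform is at least $1/2$. This gives an energy inequality, which forces two stationary solutions of the limit equation to coincide. The second step adapts the classical method of kernels of positive type for Volterra equations (see \cite{GLS}).

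The paper has five sections. Section~\ref{sect:model} describes the model and develops the tools. The theorems are stated in Section~\ref{sect:results} and proved in Section~\ref{sect:proofs}. Section~\ref{sect:concluding} discusses their scope. Two technical lemmas are proved in the appendices.

\section{Heterogeneous many-server queue}
\label{sect:model}

\subsection{Model description and assumptions}

Customers arrive according to a renewal process with rate $\lambda$. The inter-arrival times are distributed as $T_0/\lambda$, where $T_0>0$ has a fixed distribution with mean $1$ and finite variance $c_0^2$. Server $i\in\{1,\dots,k\}$ has service time distribution $F_i$. Service is FCFS, and no server is idle while a customer waits. A \emph{server selection rule} decides which idle server receives an arriving customer. It may use the whole past, including the lengths of the services in progress, and it may be randomized. Each inter-arrival time and each service time is drawn when it begins, independently of the past and of the selection just made. Thus, a service time is independent of this information and the whole arrival process taken together.

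Let $F$ be a distribution on $(0,\infty)$ with density $f$ and finite variance, and let $S$ be subject to $F$. Put $\mu_F=1/\E S$ and $c_F^2=\mu_F^2\,\mathrm{Var}\,S$. On $[0,\infty)$, define
\[
 u_F=\sum_{n\ge1}f^{*n},\qquad v_F=u_F-\mu_F,
\]
and let both functions vanish on $(-\infty,0)$. Thus, $u_F$ is the renewal density. We write $\mu_i,c_i,v_i$ for $F=F_i$. Our assumptions are the following.
\begin{itemize}
\item[(i)] All $F_i$ belong to a family $\cS$ of such distributions, which does not depend on $k$. There is an integrable function $\bar v$ with $|v_F|\le\bar v$ for all $F\in\cS$, and $\cS$ is compact in the metric $d(F,G)=|\mu_F-\mu_G|+\|v_F-v_G\|_{L^1}$.
\item[(ii)] The spare capacity $m=\sum_i\mu_i-\lambda$ is positive, and the system is in a stationary regime on the whole time axis.
\end{itemize}
As in \cite{Miya}, the existence of a stationary regime is an assumption. Its uniqueness is not needed. The traffic intensity is $\rho=\lambda/\sum_i\mu_i$.

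\begin{remark}
\label{rem:family}
Every finite set of distributions with densities and finite variances satisfies (i), because each $v_F$ is integrable. This is classical (see Stone \cite{Stone}), and can be seen as follows. Let $F_e$ have density $\mu_F(1-F)$, and let a tilde denote the Laplace transform. For $\Re z>0$,
\begin{equation}
\label{eqn:laplace}
 1+\tilde v_F(z)=\frac1{1-\tilde F(z)}-\frac{\mu_F}z
 =\frac{(1-\tilde F_e(z))(1+\mu_F/z)}{1-\tilde F(z)+\tilde F_e(z)} .
\end{equation}
The last numerator is the transform of a finite signed measure, since $F_e$ has a finite mean. The denominator equals $\tilde F_e(z)(1+z/\mu_F)$, which has no zero in $\Re z\ge0$. So the Paley--Wiener theorem \cite[Chapter 2]{GLS} shows that $v_F$ is integrable.

Condition (i) also allows all servers to differ. For example, take finitely many distributions for which $|v_F|$ has a nonincreasing integrable majorant, such as phase-type distributions, and let $\cS$ consist of the laws of $S/a$ with $a$ in a compact subset of $(0,\infty)$.
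\end{remark}

Below, $C$ denotes a finite constant that may change from line to line. It never depends on $k$ or on the rule. In Lemma~\ref{lem:idle} and Theorem~\ref{thr:heavy}(a), it depends only on $\cS$ and $c_0$. We write $\|\cdot\|_2$ for the norm of $L^2(\PP)$. By compactness, $0<\mu_-\le\mu_F\le\mu_+<\infty$ on $\cS$, and
\[
 \omega(h):=\sup_{F\in\cS}\int_\R|v_F(x+h)-v_F(x)|\,dx\to0,\qquad h\to0 .
\]
By renewal theory (see \cite{Asm}), $c_F^2=1+2\int v_F$, so second moments are bounded on $\cS$. The number of points in $(0,t]$ of a stationary renewal process with interval distribution $F$ has variance
\begin{equation}
\label{eqn:sF}
 s_F(t)=\mu_Ft+2\mu_F\int_0^t(t-r)v_F(r)\,dr .
\end{equation}
Hence $s_F(t)\le Ct$, and $s_F(t)/t$ tends to $\mu_Fc_F^2$ as $t\to\infty$ and to $\mu_F$ as $t\downarrow0$.

\subsection{A martingale for service completions}

Let $A$ be the counting measure of arrivals, and let $B_i$ and $D_i$ be those of service beginnings and completions at server $i$. Since service times have densities, a completion almost surely coincides with no arrival and no other completion. Let $L(t)$ be the number of customers in the system, and let $I_i(t)$ be the indicator that server $i$ is idle. Both are right-continuous. Put
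\[
 X=L-k,\qquad Q=X^+,\qquad I=X^-=\sum_iI_i,\qquad H=\sum_i\mu_iI_i .
\]
Inside an expectation or a probability, a process without a time argument is evaluated at time $0$. We write $(v*I)(t)=\int_0^\infty v(r)I(t-r)\,dr$, and similarly if $v$ is a measure.

We often use the following fact, which is proved by truncation and dominated convergence:
\begin{equation}
\label{eqn:balance}
 \text{if $\xi$ and $\xi'$ have the same law and $\xi'-\xi$ is integrable, then $\E(\xi'-\xi)=0$.}
\end{equation}
By Little's law, $B_i$ has intensity $\mu_i(1-\E I_i)$. So does $D_i$, because $D_i(s,t]-B_i(s,t]=I_i(t)-I_i(s)$. Applying \eqref{eqn:balance} to $X(0)$ and $X(1)$, we get
\begin{equation}
\label{eqn:EH}
 \E H=m,\qquad \E I\le m/\mu_- .
\end{equation}

Fix $s<t$ and $F\in\cS$. Our test functions are
\[
 \bar g_F(x)=\int_{s-x}^{t-x}u_F(y)\,dy,\qquad g_F(x)=1(s<x\le t)+\bar g_F(x).
\]
The renewal equation $u_F=f+f*u_F$ says that $\E g_F(x+S)=\bar g_F(x)$. Let $b$ run over the times at which server $i$ begins a service, let $S_b$ be the length of that service, and define
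\begin{equation}
\label{eqn:M}
 M_i(s,t)=\sum_b\big\{g_{F_i}(b+S_b)-\bar g_{F_i}(b)\big\}.
\end{equation}

\begin{lemma}
\label{lem:martingale}
Under (i) and (ii), the series \eqref{eqn:M} converges absolutely, and
\begin{equation}
\label{eqn:D}
 D_i(s,t]=\mu_i(t-s)+M_i(s,t)-\mu_i\int_s^tI_i(r)\,dr-(v_i*I_i)(t)+(v_i*I_i)(s).
\end{equation}
The variables $M_i(s,t)$, $1\le i\le k$, are uncorrelated and have conditional mean zero given $A$. Moreover, $\E M_i(s,t)^2=(1-\E I_i)\,s_{F_i}(t-s)$.
\end{lemma}

\begin{proof}
Drop the subscript $F=F_i$. The function $\bar g$ is absolutely continuous, and $\bar g'(x)=u(s-x)-u(t-x)$ is integrable by (i). It tends to $\mu_i(t-s)$ at $-\infty$ and vanishes on $[t,\infty)$. Splitting $\int\bar g'$ into the service periods and the idle time of server $i$ gives
\[
 -\mu_i(t-s)=\sum_b\{\bar g(b+S_b)-\bar g(b)\}+\int_\R\bar g'(x)I_i(x)\,dx .
\]
This series converges absolutely and equals $M_i(s,t)-D_i(s,t]$. The integral is the sum of the last three terms of \eqref{eqn:D}. This proves \eqref{eqn:D}.

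List the services of all servers that begin after time $-T$ in chronological order. The corresponding terms of \eqref{eqn:M} are bounded martingale differences, for a filtration whose initial $\sigma$-field contains $A$. Their conditional variances are $h_{F_i}(b)$, where
\[
 h_F(b)=\mathrm{Var}\,g_F(b+S).
\]
This function is integrable, because $g$ is bounded and $\int\E|g(b+S)-\bar g(b)|\,db\le t-s+\|\bar g'\|_{L^1}\E S$. Letting $T\to\infty$, we obtain the assertions on means and correlations, and $\E M_i(s,t)^2=\mu_i(1-\E I_i)\int h_{F_i}$. The same computation applies to a stationary renewal process, seen as a server that is never idle. It shows that $\mu_F\int h_F=s_F(t-s)$.
\end{proof}

For deterministic weights $|a_i|\le1$ and $h>0$, Lemma~\ref{lem:martingale} and \eqref{eqn:EH} give
\begin{equation}
\label{eqn:LLN}
 \E\Big|\sum_ia_i\big(D_i(s,s+h]-\mu_ih\big)\Big|\le C\big(\sqrt{kh}+mh+m\,\omega(h)\big).
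\end{equation}
The same bound holds for $B_i$ in place of $D_i$ if $Cm$ is added to the right-hand side.

\subsection{Stationary equation and idle servers}

Define
\[
 Z(s,t)=A(s,t]-\lambda(t-s)-\sum_iM_i(s,t),\qquad \Psi=\sum_iv_i*I_i .
\]
Summing \eqref{eqn:D} over the servers, we get the equation on which the paper rests:
\begin{equation}
\label{eqn:SE}
 X(t)-X(s)=Z(s,t)-m(t-s)+\int_s^tH(r)\,dr+\Psi(t)-\Psi(s),\qquad s<t .
\end{equation}
Lorden's inequality implies $\mathrm{Var}\,A(s,t]\le(1+2c_0^2)\lambda(t-s)$. Hence
\begin{equation}
\label{eqn:basic}
 \E Z(s,t)^2\le Ck(t-s),\qquad 0\le H\le\mu_+I,\qquad |\Psi|\le\bar v*I .
\end{equation}
The term $\Psi$ feeds past idleness back into $X$. It can have either sign, it is steered by the selection rule, and $\int\bar v$ may be large. The next lemma shows that this feedback cannot build up. Put $e_\delta(r)=\delta e^{-\delta r}$ for $r\ge0$, and
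\[
 \Xi(t)=\Big|\int_0^\infty e_\delta(r)Z(t-r,t)\,dr\Big|+\frac m\delta .
\]

\begin{lemma}
\label{lem:idle}
There are $\delta>0$ and a function $w\ge0$ with $\int_0^\infty w\le1/2$, depending only on $\cS$, such that, under (i), (ii) and any selection rule,
\begin{equation}
\label{eqn:contraction}
 I(t)\le\Xi(t)+(w*I)(t),\qquad t\in\R .
\end{equation}
Consequently, $I\le\kappa*\Xi$ for the measure $\kappa=\sum_{n\ge0}w^{*n}$, whose mass is at most $2$, and $\|I\|_2\le C(\sqrt k+m)$.
\end{lemma}

\begin{proof}
Put $s=t-r$ in \eqref{eqn:SE}, use $X(s)\ge-I(s)$, and integrate against $e_\delta(r)\,dr$. This gives
\[
 X(t)\ge-\Xi(t)+\sum_i(w_i*I_i)(t),\qquad
 w_i(x)=\mu_ie^{-\delta x}+v_i(x)-e_\delta(x)-(e_\delta*v_i)(x).
\]
So it suffices to find $w$ with $w_i\ge-w$ for all $i$. Choose $x_0>0$ such that $\bar v_0=\bar v\,1_{(x_0,\infty)}$ has integral at most $1/8$, and put $c=1+e\int\bar v$. If $\delta x_0\le1$, then
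\[
 e_\delta(x)+(e_\delta*|v_i|)(x)\le c\,\delta e^{-\delta x}+(e_\delta*\bar v_0)(x).
\]
For $x\le x_0$, the last term vanishes, and $v_i\ge-\mu_i$ because the renewal density is nonnegative. Hence $w_i(x)\ge-\delta(\mu_+x_0+c)$. For $x>x_0$ and $c\delta\le\mu_-$, the term $\mu_ie^{-\delta x}$ absorbs $c\,\delta e^{-\delta x}$, so $w_i\ge-\bar v_0-e_\delta*\bar v_0$. Thus, we may take
\[
 w=\delta(\mu_+x_0+c)1_{[0,x_0]}+\bar v_0+e_\delta*\bar v_0 ,
\]
whose integral is at most $1/2$ for small $\delta$. Since $I\le k$, iterating \eqref{eqn:contraction} gives $I\le\kappa*\Xi$. The $L^2$ bound follows from \eqref{eqn:basic} and Minkowski's inequality.
\end{proof}

\subsection{Many-server scaling}

We now consider a sequence of systems indexed by $k$, and suppress this index. The arrival rate, the distributions $F_i$ and the rule may all depend on $k$. We assume that
\begin{itemize}
\item[(iii)] as $k\to\infty$, the empirical distribution of $F_1,\dots,F_k$ converges weakly to a probability measure $\gamma$ on $\cS$, and $m/\sqrt k\to\beta\in[0,\infty)$.
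\end{itemize}
The Halfin--Whitt regime is the case $\beta>0$. Put
\[
 \bar\mu=\int\mu_F\,\gamma(dF),\qquad \sigma^2=\bar\mu c_0^2+\int\mu_Fc_F^2\,\gamma(dF)>0 .
\]
Then $\lambda/k\to\bar\mu$ and $\sqrt k(1-\rho)\to\beta/\bar\mu$. Let $\hZ(s,t)$ be the increments of a centered Gaussian process on $\R$ with stationary increments and
\begin{equation}
\label{eqn:Zvar}
 \E\hZ(0,t)^2=\bar\mu c_0^2\,t+\int s_F(t)\,\gamma(dF).
\end{equation}
This variance is at most $Ct$, so we take the process to be continuous. The variance is asymptotic to $\sigma^2t$ as $t\to\infty$. The next lemma, which includes the existence of $\hZ$, is proved in Appendix~\ref{app:CLT}.

\begin{lemma}
\label{lem:CLT}
Under (i)--(iii) and any selection rules, the finite-dimensional distributions of $Z/\sqrt k$ converge to those of $\hZ$, and the variables $I(0)^2/k$ are uniformly integrable.
\end{lemma}

We also need a law of large numbers on the time scale $k^{-1/2}$. For each $c>0$ and uniformly bounded deterministic weights $a_i$,
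\begin{equation}
\label{eqn:local}
 \sup_{-c/\sqrt k\le s<t\le c/\sqrt k}\Big\{\Big|\sum_ia_i\big(D_i(s,t]-\mu_i(t-s)\big)\Big|+\big|A(s,t]-\lambda(t-s)\big|\Big\}=o_P(\sqrt k).
\end{equation}
Indeed, \eqref{eqn:LLN} and the bound on $\mathrm{Var}\,A$ prove this when $\sqrt k\,s$ and $\sqrt k\,t$ are restricted to a fixed finite grid. For $a_i\ge0$, monotonicity of the counts removes the restriction. The general case follows by linearity.

\section{Large queue asymptotics}
\label{sect:results}

\subsection{Tail asymptotics}

Our first result needs no information on the selection rule.

\begin{theorem}
\label{thr:tail}
Assume (i)--(iii) with $\beta>0$, and let the selection rules be arbitrary. Then the stationary distributions of $(L-k)/\sqrt k$ are tight. If $\hX$ is subject to any of their limit points, then
\begin{equation}
\label{eqn:tail}
 \lim_{x\to\infty}\frac1x\log\PP(\hX>x)=-\frac{2\beta}{\sigma^2},
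\end{equation}
and $\E\exp(c(\hX^-)^2)<\infty$ for some $c>0$.
\end{theorem}

For identical servers, \eqref{eqn:tail} is the decay rate conjectured in \cite{GM}. It is proved in \cite{GG} for Poisson arrivals, and as an upper bound for renewal arrivals.

\subsection{Weak limit approximations}

The limit itself depends on which servers are idle. We say that the rules have \emph{idleness profile} $\theta$, a probability measure on $\cS$, if
\begin{equation}
\label{eqn:profile}
 \lim_{k\to\infty}\frac1{\sqrt k}\,\E\Big|\int_0^t\sum_i\Big(\phi(F_i)-\int\phi\,d\theta\Big)I_i(r)\,dr\Big|=0
\end{equation}
for all $t>0$ and all continuous $\phi:\cS\to\R$. This is a stationary counterpart of the fairness process of \cite{BQ}. The following lemma is proved in Appendix~\ref{app:profile}. For exponential servers, profiles of these two kinds appear in \cite{Atar,BQ}.

\begin{lemma}
\label{lem:profile}
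Assume (i)--(iii).

(a) Suppose that an arriving customer takes the server that has been idle longest, or that it takes an idle server uniformly at random. In both cases the profile is $\theta(dF)=\mu_F\,\gamma(dF)/\bar\mu$.

(b) Suppose that an arriving customer takes the idle server with the smallest index, and that $\lim_{\epsilon\downarrow0}\limsup_k\max_{i>(1-\epsilon)k}d(F_i,F_*)=0$ for some $F_*\in\cS$. Then the profile is the unit mass at $F_*$.
\end{lemma}

Part (b) covers any priority order among finitely many pools with sizes proportional to $k$, in particular fastest server first. For a profile $\theta$, put $\mu_\theta=\int\mu_F\,\theta(dF)$ and $v_\theta=\int v_F\,\theta(dF)$. The limit equation is
\begin{equation}
\label{eqn:limit}
\begin{split}
 \hX(t)-\hX(s)={}&\hZ(s,t)-\beta(t-s)+\mu_\theta\int_s^t\hX^-(r)\,dr\\
 &+(v_\theta*\hX^-)(t)-(v_\theta*\hX^-)(s).
\end{split}
\end{equation}
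A \emph{stationary solution} is a measurable process $\hX$ on $\R$, defined on some probability space together with $\hZ$, with three properties: the joint law of $\hX(a+\cdot)$ and $\hZ(a+\cdot,a+\cdot)$ does not depend on $a$; $\hX^-(0)$ is square integrable; and \eqref{eqn:limit} holds almost surely for each $s<t$.

\begin{theorem}
\label{thr:HW}
Assume (i)--(iii) with $\beta>0$, and let the rules have idleness profile $\theta$.

(a) Equation \eqref{eqn:limit} has a stationary solution $\hX$. It is unique in law and is a function of $\hZ$.

(b) The finite-dimensional distributions of the stationary process $(L(\cdot)-k)/\sqrt k$ converge to those of $\hX$.

(c) The law of $\hX(0)$ has no atoms. The probability that an arriving customer waits converges to $\PP(\hX(0)>0)\in(0,1)$, and $\sqrt k$ times its waiting time converges in distribution to $\hX^+(0)/\bar\mu$.
\end{theorem}

\begin{remark}
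\label{rem:exponential}
By Lemma~\ref{lem:profile}, random selection and longest idle server first have the same limit. If all servers are exponential, then $v_\theta=0$, and $\hX(0)$ has a density proportional to $\exp\{-(2\beta x+\mu_\theta(x^-)^2)/\sigma^2\}$. This agrees with the diffusions of \cite{Armony,Atar}, and shows that the limit depends on the rule.
\end{remark}

\begin{remark}
\label{rem:mixture}
For identical servers, \eqref{eqn:limit} is a stationary version of the equation of Reed \cite{Reed}. Inverting the renewal measure turns it into $\hX=\zeta+F*\hX^+$ with Gaussian $\zeta$, whose right-hand side is increasing in $\hX$. This step requires $\mu_\theta+v_\theta$ to be a renewal density, which is false in general. For example, let $\theta$ mix the uniform distributions on $[2,2.1]$ and $[3,3.1]$. Then $\mu_\theta+v_\theta$ is positive on these two intervals and vanishes on their sum $[5,5.2]$, which is impossible for a renewal density.
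\end{remark}

Our last result concerns means and heavier traffic.

\begin{theorem}
\label{thr:heavy}
Assume (i) and (ii), let the third moments be bounded on $\cS$, and let the selection rules be arbitrary.

(a) For all $k$ and all $\rho<1$,
\[
 \E(L-k)^+\le C\Big(\frac1{1-\rho}+k(1-\rho)\Big).
\]

(b) Under (iii) with $\beta>0$, the variables $(L-k)/\sqrt k$ are uniformly integrable. In particular, $\E(L-k)^+/\sqrt k\to\E\hX^+(0)$ in Theorem~\ref{thr:HW}.

(c) Under (iii) with $\beta=0$,
\[
 \lim_{k\to\infty}\PP\big((1-\rho)(L-k)^+\le x\big)=1-\exp\Big(-\frac{2\bar\mu}{\sigma^2}\,x\Big),\qquad x\ge0,
\]
and the means converge as well.
\end{theorem}

The limit in (c) is that of Theorem 3.3 of \cite{Miya}, where $k$ is fixed. By Remark~\ref{rem:exponential}, the condition $\beta=0$ cannot be relaxed. The bound in (a) has order $1/(1-\rho)$ in the Halfin--Whitt regime and in heavier traffic. At lighter loads it is weaker than that of \cite{Hong}, but it allows service times with polynomial tails.

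\section{Proofs of theorems}
\label{sect:proofs}

In Sections \ref{sect:tight}--\ref{sect:HW} we assume (i)--(iii) with $\beta>0$. Then $\|I\|_2+\|\Psi\|_2\le C\sqrt k$ by Lemma~\ref{lem:idle} and \eqref{eqn:basic}.

\subsection{Tightness and limit points}
\label{sect:tight}

\begin{lemma}
\label{lem:tight}
The variables $X(0)/\sqrt k$ are tight.
\end{lemma}

\begin{proof}
Only the positive part needs a proof. For $T\ge1$, put
\[
 Z_T(t)=\frac1T\int_0^TZ(t,t+r)\,dr,\qquad V=X-\Psi+Z_T .
\]
By \eqref{eqn:SE}, the stationary process $V$ is absolutely continuous, with derivative $H(t)-m+Z(t,t+T)/T$. For $x>0$, apply \eqref{eqn:balance} to $(V-x)^+$ at times $0$ and $1$. This gives
\[
 m\,\PP(V>x)=\E\big[H+Z(0,T)/T;\,V>x\big].
\]
If $H>0$, then $X<0$, so $V\le|\Psi|+|Z_T|$. Hence
\[
 m\,\PP(V>x)\le\frac{\mu_+\|I\|_2(\|\Psi\|_2+\|Z_T\|_2)}x+\frac{\|Z(0,T)\|_2}T
 \le\frac{Ck\sqrt T}x+C\sqrt{\frac kT}.
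\]
Thus, $\PP(V>y\sqrt k)\le C(\sqrt T/y+1/\sqrt T)$, which is small if we choose first $T$ and then $y$ large. For this $T$, the variables $(X-V)/\sqrt k$ are bounded in $L^2$.
\end{proof}

\begin{lemma}
\label{lem:subsequence}
Every subsequence has a further subsequence along which the finite-dimensional distributions of $(X,Z)/\sqrt k$ converge to those of a jointly stationary pair $(\hX,\hZ)$. Here $\hX$ is measurable, and $\hI=\hX^-$ is square integrable. The convergence holds jointly with that of any finite number of the variables
\[
 \frac1{\sqrt k}\int_\R g(r)I(r)\,dr\quad(g\in L^1(\R)),\qquad \frac1{\sqrt k}\int_0^\infty e_\delta(r)Z(t-r,t)\,dr
\]
to the same integrals of $\hI$ and $\hZ$.
\end{lemma}

\begin{proof}
By \eqref{eqn:LLN} and the bound on $\mathrm{Var}\,A$,
\begin{equation}
\label{eqn:modulus}
 \E|X(t+h)-X(t)|\le C\sqrt k\,\big(\sqrt h+h+\omega(h)\big).
\end{equation}
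Lemmas \ref{lem:CLT} and \ref{lem:tight} give a subsequence that converges at rational times. By \eqref{eqn:modulus} and \eqref{eqn:basic}, it converges at all times. The limit is continuous in probability, and so has a measurable version. Fatou's lemma gives $\E\hI^2<\infty$. In each integral, truncate the domain and round the time argument of the process to a fine grid. By \eqref{eqn:modulus}, \eqref{eqn:basic} and \eqref{eqn:EH}, the error is small in $L^1(\PP)$, uniformly in $k$ and also for the limit. This proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thr:tail}}
\label{sect:tail}

Take a limit as in Lemma~\ref{lem:subsequence}. Define $\widehat\Xi$ like $\Xi$, with $\hZ$ and $\beta$ in place of $Z$ and $m$, and put
\[
 \Theta=\kappa*\widehat\Xi,\qquad G=\bar v*\Theta .
\]
Inequality \eqref{eqn:contraction} passes to the limit. It can be iterated there, because $\E(w^{*n}*\hI)\le2^{-n}\E\hI$. Hence $\hI(t)\le\Theta(t)$ almost surely for each $t$. From \eqref{eqn:SE} and \eqref{eqn:basic}, we then get, almost surely for each $t>0$,
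\begin{align}
\label{eqn:upper}
 \hX(0)&\le\hX(-t)+\hZ(-t,0)-\beta t+\mu_+\int_{-t}^0\hI(r)\,dr+G(0)+G(-t),\\
\label{eqn:lower}
 \hX(0)&\ge\hZ(-t,0)-\beta t-\Theta(-t)-G(0)-G(-t).
\end{align}

For $n=0,1,\dots$, define the identically distributed variables
\[
 \Gamma_n=\sup_{t\in[n,n+1]}|\hZ(-t,-n)|+\mu_+\sup_{t\in[n,n+1]}\Theta(-t)+\sup_{t\in[n,n+1]}G(-t).
\]
Let $\|\cdot\|_\psi$ be the Orlicz norm for $\psi(x)=e^{x^2}-1$. By Fernique's theorem, $\sup_{0\le s<t\le1}|\hZ(s,t)|$ has a finite norm. Hence $\sup_{0\le t\le1}|\hZ(t-r,t)|$ has norm at most $C(1+r)$. Integrating against $e_\delta$, $\kappa$ and $\bar v$ shows that $\|\Gamma_0\|_\psi<\infty$. In particular, $\Theta(0)$, $G(0)$ and $\hI(0)$ have Gaussian tails. This proves the last assertion of the theorem.

For the lower bound in \eqref{eqn:tail}, take $t=x/\beta$ in \eqref{eqn:lower}. For each $\epsilon>0$ there is $c>0$ such that
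\[
 \PP(\hX(0)>x)\ge\PP\big(\hZ(-x/\beta,0)>(2+\epsilon)x\big)-Ce^{-cx^2}.
\]
The variance of $\hZ(-x/\beta,0)$ is asymptotic to $\sigma^2x/\beta$. So the lower limit in \eqref{eqn:tail} is at least $-(2+\epsilon)^2\beta/(2\sigma^2)$, and we let $\epsilon\downarrow0$.

For the upper bound, first note that
\begin{equation}
\label{eqn:idles}
 \int_{-\infty}^0\hI(r)\,dr>0\qquad\text{almost surely}.
\end{equation}
Indeed, divide \eqref{eqn:upper} by $t$ and let $t\to\infty$. On the event where \eqref{eqn:idles} fails, every term except $-\beta$ tends to zero in probability, so this event is null. Let $n$ be the least integer such that $\hX(-t)<0$ for a set of $t\in[n,n+1]$ of positive measure. By Fubini's theorem, \eqref{eqn:upper} and $\hI(-t)\le\Theta(-t)$ hold for almost all $t$. Applying \eqref{eqn:upper} at a suitable point of that set, we get
\[
 \hX(0)\le\sup_{n\ge0}\big\{\hZ(-n,0)-\beta n+\Gamma_n+\Gamma_0\big\}.
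\]
Let $0<\epsilon<1/2$ and $0<\alpha<2(1-2\epsilon)\beta/\sigma^2$. If $\Gamma_n\le\epsilon(x+\beta n)$ for all $n$ and $\hX(0)>x$, then $\hZ(-n,0)>(1-2\epsilon)(x+\beta n)$ for some $n$. Therefore
\[
 \PP(\hX(0)>x)\le\sum_{n\ge0}\PP\big(\Gamma_0>\epsilon(x+\beta n)\big)
 +\sum_{n\ge0}\exp\Big\{\frac{\alpha^2}2\E\hZ(0,n)^2-\alpha(1-2\epsilon)(x+\beta n)\Big\}.
\]
The first sum is $O(e^{-cx^2})$. By the choice of $\alpha$, the second is a finite constant times $e^{-\alpha(1-2\epsilon)x}$. Letting $\epsilon\downarrow0$ and $\alpha\uparrow2\beta/\sigma^2$ completes the proof.\qed

\subsection{Proof of Theorem \ref{thr:HW}}
\label{sect:HW}

\subsubsection{Limit points solve the equation}

Take a limit as in Lemma~\ref{lem:subsequence}. By \eqref{eqn:profile} with $\phi(F)=\mu_F$, the integral $\int_s^t(H-\mu_\theta I)$ is $o(\sqrt k)$ in $L^1(\PP)$. We claim the same for $\Psi(t)-(v_\theta*I)(t)$.

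Given $\epsilon>0$, partition a bounded interval into finitely many cells. Replace each $v_F$ by its average on each cell, and by zero outside the interval. By compactness, this can be done with an $L^1$ error of at most $\epsilon$ for all $F\in\cS$. The resulting change in $\Psi(t)-(v_\theta*I)(t)$ has mean absolute value at most $2\epsilon\,\E I\le C\epsilon\sqrt k$. The cell averages are continuous functions of $F$, so \eqref{eqn:profile} applies to each cell. This proves the claim.

Dividing \eqref{eqn:SE} by $\sqrt k$ and passing to the limit now shows that $\hX$ is a stationary solution of \eqref{eqn:limit}.

\subsubsection{Uniqueness}

The key fact is that
\begin{equation}
\label{eqn:positive}
 1+\int_0^\infty v_\theta(r)\cos(yr)\,dr\ge\frac12,\qquad y\in\R .
\end{equation}
To see it, let $z\to\mathrm iy$ with $y\ne0$ in the first equality of \eqref{eqn:laplace}. Here $|\tilde F(\mathrm iy)|<1$, and $\mu_F/(\mathrm iy)$ is purely imaginary. So
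\[
 1+\Re\,\tilde v_F(\mathrm iy)=\Re\,\frac1{1-\tilde F(\mathrm iy)}=\frac12+\frac{1-|\tilde F(\mathrm iy)|^2}{2|1-\tilde F(\mathrm iy)|^2}\ge\frac12 .
\]
This extends to $y=0$ by continuity, and integrating against $\theta$ gives \eqref{eqn:positive}.

Take two stationary solutions. By \eqref{eqn:limit} they are continuous in probability, so they are determined by their values at rational times. As in the argument of Yamada and Watanabe \cite{YW}, realize them as processes $\hX_1,\hX_2$ with the same $\hZ$, conditionally independent given $\hZ$. The triple is jointly stationary, since shifts preserve the law of each pair and the $\sigma$-field of $\hZ$. Take measurable versions, and put $\Delta=\hX_1^--\hX_2^-$. Subtracting the two equations gives, almost surely for almost all $t>0$,
\begin{equation}
\label{eqn:difference}
 \hX_1(t)-\hX_2(t)=\mu_\theta J(t)+(v_\theta*\Delta)(t),\qquad J(t)=J(0)+\int_0^t\Delta(r)\,dr,
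\end{equation}
where the finite random variable $J(0)$ is defined by the first identity at $t=0$.

For real $x,x'$ we have $(x-x')(x^--x'^-)\le-(x^--x'^-)^2$. Multiplying \eqref{eqn:difference} by $\Delta(t)=J'(t)$ and integrating, we obtain the energy inequality
\[
 \int_0^n\big\{\Delta(t)^2+\Delta(t)(v_\theta*\Delta)(t)\big\}\,dt\le\frac{\mu_\theta}2\big(J(0)^2-J(n)^2\big)\le\frac{\mu_\theta}2J(0)^2 .
\]
The integrand is stationary and integrable. Divide by $n$ and apply the ergodic theorem to see that its mean is at most $0$. No moment of $J(0)$ is needed for this.

On the other hand, $r\mapsto\E\Delta(0)\Delta(r)$ is continuous, even and positive definite. By Bochner's theorem, it equals $\int\cos(yr)\,\nu(dy)$ for a finite measure $\nu$. By \eqref{eqn:positive}, the same mean is
\[
 \int\Big(1+\int_0^\infty v_\theta(r)\cos(yr)\,dr\Big)\nu(dy)\ge\frac12\,\E\Delta(0)^2 .
\]
Hence $\Delta(t)=0$ almost surely for each $t$. Then \eqref{eqn:limit} shows that $\hX_1(t)-\hX_2(t)=\hX_1(0)-\hX_2(0)$ for almost all $t\in\R$. This difference vanishes when $\hX_1^-(t)=\hX_2^-(t)>0$. Such times have positive measure, since the proof of \eqref{eqn:idles} applies to any stationary solution, with \eqref{eqn:limit} in place of \eqref{eqn:upper}. Thus, $\hX_1(t)=\hX_2(t)$ almost surely for each $t$.

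This proves uniqueness in law. Two conditionally independent copies agree only if they are functions of $\hZ$. So (a) holds, and (b) follows from Lemma~\ref{lem:subsequence}.

\subsubsection{Proof of (c)}

Write $\hX(h)-\hX(0)=\hZ(0,h)+\eta(h)$ for $0<h\le1$. Given $\epsilon\in(0,1/2)$, split $v_\theta$ into a step function with bounded support and a remainder with $L^1$ norm at most $\epsilon$. Then \eqref{eqn:limit} gives
\[
 \E|\eta(h)|\le C_\epsilon h+\epsilon\,\E|\hI(h)-\hI(0)|\le C_\epsilon h+\epsilon\big(C\sqrt h+\E|\eta(h)|\big).
\]
As $\E|\eta(h)|$ is finite, it is $o(\sqrt h)$. By \eqref{eqn:Zvar}, $\E\hZ(0,h)^2\sim\bar\mu(1+c_0^2)h$. Hence $(\hX(h)-\hX(0))/\sqrt h$ has a nondegenerate normal limit, and $\PP(\hX(h)=\hX(0))\to0$.

Fix $x$ and put $\chi(t)=1(\hX(t)=x)$. By stationarity and the continuity of translations in $L^1$,
\[
 \E|\chi(h)-\chi(0)|=\E\int_0^1|\chi(t+h)-\chi(t)|\,dt\to0 .
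\]
Therefore $\PP(\hX(0)=x)=\lim_{h\downarrow0}\PP(\hX(0)=\hX(h)=x)=0$. Both signs of $\hX(0)$ have positive probability, by \eqref{eqn:tail} and \eqref{eqn:idles}.

The expectation of a bounded quantity for a typical customer is the expectation of its sum over the arrivals in $(0,k^{-1/2}]$, divided by $\lambda k^{-1/2}$. The number of these arrivals, divided by $\lambda k^{-1/2}$, tends to $1$ in $L^2$. By \eqref{eqn:local}, they all find $k+X(0)+o_P(\sqrt k)$ customers, with a uniform error. A customer who finds $k+q\ge k$ customers waits for $q+1$ completions. So, by \eqref{eqn:local} and Lemma~\ref{lem:tight}, their waiting times are all $Q(0)/(\bar\mu k)+o_P(k^{-1/2})$. The remaining assertions follow from (b) and the absence of an atom at $0$.\qed

\subsection{Proof of Theorem \ref{thr:heavy}}

Let $R_0$ be the residual inter-arrival time, and let $R_i$ be the residual service time at server $i$, which is zero if the server is idle. Put $r_i=1+\int v_i$ and
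\[
 Y=\sum_i(\mu_iR_i-r_i),\qquad W=Q+Y-\lambda R_0 .
\]
Up to a constant, $W$ is the first-order term in the exponent of the test function of \cite{Miya}. The new point is that $Y$ has order $\sqrt k$ rather than $k$.

\begin{lemma}
\label{lem:residual}
Under the assumptions of Theorem~\ref{thr:heavy}, $\|Y\|_2\le C(\sqrt k+m)$.
\end{lemma}

\begin{proof}
For server $i$, let $g(x)=\mu_ix$ for $x>0$ and $g(x)=1+\int_0^{-x}v_i$ for $x\le0$. By Wald's identity, $g(x)/\mu_i$ is the expected position of the first positive point of a renewal process started at $x$. Hence $\E g(b+S)=g(b)$ for $b\le0$. Splitting $\int_{-\infty}^0g'$ into busy and idle time as in Lemma~\ref{lem:martingale}, we get
\[
 N_i:=\sum_{b\le0}\{g(b+S_b)-g(b)\}=\mu_iR_i(0)-r_i+I_i(0)+(v_i*I_i)(0).
\]
Consider first a stationary server that is never idle. Its sum over $-T<b\le0$ is $\mu_iR_i(0)$ minus its conditional expectation at time $-T$. So the second moment of this sum is at most $\E(\mu_iR_i)^2=\mu_i^3\E S^3/3$, which shows that
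\[
 \mu_i\int_{-\infty}^0\mathrm{Var}\,g(b+S)\,db\le\mu_i^3\,\E S^3/3\le C .
\]
As in Lemma~\ref{lem:martingale}, it follows that in the queue the $N_i$ are orthogonal, with $\E N_i^2\le C$. Since $Y(0)=\sum_iN_i-I(0)-\Psi(0)$, Lemma~\ref{lem:idle} completes the proof.
\end{proof}

Between jumps, $W$ has derivative $H-m$. At an arrival it jumps by a fresh copy of $1-T_0$, and at a service beginning at server $i$ by a fresh copy of $\mu_iS-1$. An arrival that is served at once counts as two successive jumps. These jumps have conditional mean zero and uniformly integrable squares. Let $\xi_1,\dots,\xi_N$ be the jumps in $(0,1]$, and let $W_j$ be the value of $W$ just before $\xi_j$. We have $\E N\le Ck$. By Doob's inequality and \eqref{eqn:EH},
\begin{equation}
\label{eqn:doob}
 \E\max_{j\le N}|W_j-W(0)|\le C(\sqrt k+m).
\end{equation}
Under (iii), the version of \eqref{eqn:LLN} for $B_i$ gives
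\begin{equation}
\label{eqn:jumps}
 \frac Nk\to2\bar\mu,\qquad \frac1k\Big(c_0^2A(0,1]+\sum_ic_i^2B_i(0,1]\Big)\to\sigma^2\qquad\text{in }L^1(\PP).
\end{equation}
If $\varphi$ has a bounded continuous derivative, then \eqref{eqn:balance} yields
\begin{equation}
\label{eqn:BAR}
 m\,\E\varphi'(W)=\E[H\varphi'(W)]+\E\sum_{j\le N}\big\{\varphi(W_j+\xi_j)-\varphi(W_j)-\varphi'(W_j)\xi_j\big\}.
\end{equation}

(a) For $x\ge0$, take $\varphi'(y)=(y-x)^+\wedge n$ and let $n\to\infty$. If $H>0$, then $Q=0$ and $W\le Y$. Hence
\begin{equation}
\label{eqn:mean}
 m\,\E(W-x)^+\le\mu_+\|Y\|_2\,\|I\,1(Y>x)\|_2+\frac12\E\sum_{j\le N}\xi_j^2\,1(W_j+\xi_j^+>x).
\end{equation}
For $x=0$, the right-hand side is at most $C(k+m^2)$. Since $Q\le W^++|Y|+\lambda R_0$ and $2\sqrt k\le k/m+m$, we get $\E Q\le C(k/m+m)$. This is (a), because $m=(1-\rho)\sum_i\mu_i$.

(b) Put $x=y\sqrt k$ in \eqref{eqn:mean} and divide by $k$. As $y\to\infty$, the first term on the right vanishes uniformly in $k$, because $I^2/k$ is uniformly integrable. The second is at most
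\[
 \frac Ck\,\E\Big[N;\,\max_jW_j>\frac x2\Big]+\frac1k\,\E\sum_{j\le N}\xi_j^2\,1\Big(\xi_j>\frac x2\Big).
\]
This also vanishes uniformly, by \eqref{eqn:doob}, \eqref{eqn:jumps} and the bound $\E W^+\le C\sqrt k$ from (a). So $W^+/\sqrt k$ is uniformly integrable. The same holds for $Y/\sqrt k$ and $I/\sqrt k$, and $\lambda R_0$ has a fixed integrable distribution. This proves (b).

(c) Now $\E I=o(\sqrt k)$, so uniform integrability gives $\|I\|_2=o(\sqrt k)$. Hence $\E[H|Y|]=o(k)$. Also $\E[H\lambda R_0]\le nm+\mu_+k\,\E[\lambda R_0;\lambda R_0>n]$ for every $n$. Since $HQ=0$, we conclude that
\begin{equation}
\label{eqn:HW small}
 \E[H|W|]=o(k).
\end{equation}
Put $\epsilon=m/k$, fix a real $a\ne0$, and apply \eqref{eqn:BAR} to $\varphi(y)=e^{\mathrm ia\epsilon y}$. Write $\Phi=\E\varphi(W)$. The left-hand side is $\mathrm ia\epsilon m\Phi$. By \eqref{eqn:EH} and \eqref{eqn:HW small}, the first term on the right is $\mathrm ia\epsilon m(1+o(1))$. The conditional mean of the $j$-th summand is $-\frac12a^2\epsilon^2\varphi(W_j)$ times the conditional variance of $\xi_j$, with a uniform error $o(\epsilon^2)$. Since $\epsilon\sqrt k\to0$, \eqref{eqn:doob} and \eqref{eqn:jumps} show that the last term is $-\frac12a^2\epsilon^2k(\sigma^2\Phi+o(1))$. Dividing by $\epsilon m=\epsilon^2k$, we get
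\[
 \Phi\to(1-\mathrm ia\sigma^2/2)^{-1}.
\]
Thus, $\epsilon W$ converges in distribution to an exponential variable with mean $\sigma^2/2$. So does $\epsilon Q$, because $\epsilon\,\E|W-Q|\to0$. For $x=0$, \eqref{eqn:mean} gives $\limsup\epsilon\,\E Q\le\sigma^2/2$, and Fatou's lemma gives the matching lower bound. Since $1-\rho\sim\epsilon/\bar\mu$, this proves (c).\qed

\section{Concluding remarks}
\label{sect:concluding}

\subsection{More general arrival processes}

Theorems \ref{thr:tail} and \ref{thr:HW} make little use of the renewal assumption. Their proofs apply to any stationary simple arrival processes, given which the service times are still drawn independently, under two conditions. First, $\mathrm{Var}\,A(s,t]\le Ck(t-s)$. Second, the centered counts divided by $\sqrt k$ converge, in finite-dimensional distributions and in variance, to the increments of a Brownian motion. Its variance parameter then replaces $\bar\mu c_0^2$.

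\subsection{Limitations}

We have assumed densities and finite variances. For lattice distributions, the renewal measure is not within finite total variation of a multiple of Lebesgue measure, so Lemma~\ref{lem:idle} does not apply. For rules without an idleness profile, we prove tightness and the decay rate but not convergence. For instance, if the shares of idleness depend on the number of idle servers, the feedback is nonlinear in $I$ and the energy inequality is not available. Finally, we have not determined the distribution of $L$ at loads lighter than those of the Halfin--Whitt regime.

\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{lem:CLT}}
\label{app:CLT}

By the Cram\'er--Wold device, it suffices to consider a fixed finite linear combination of increments, all within $[-t_0,t_0]$. Let $g_F$, $\bar g_F$ and $M_i$ now denote the corresponding linear combinations, and let $h_F(b)=\mathrm{Var}\,g_F(b+S)$. As in Lemma~\ref{lem:martingale}, $\mu_F\int h_F$ is the variance of the same combination for a stationary renewal process. It is a linear combination of values of $s_F$, and so is continuous in $F$ by \eqref{eqn:sF}. Hence
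\begin{equation}
\label{eqn:variance}
 \frac1k\sum_i\mu_i\int h_{F_i}\to\tau^2:=\int\Big(\mu_F\int h_F\Big)\gamma(dF).
\end{equation}

The functions $g_F$ and $\bar g_F$ are bounded and have bounded total variation, uniformly in $F$. So the same is true of $h_F(b)=\E g_F(b+S)^2-\bar g_F(b)^2$, which vanishes for $b\ge t_0$. Furthermore,
\[
 h_F(b)\le C\,\E\Big[1(b+S\ge-t_0)+\int_b^{b+S}|\bar g_F'|\Big].
\]
For $T>2t_0$, integrating over $b\le-T$ gives
\begin{equation}
\label{eqn:htail}
 \int_{-\infty}^{-T}h_F\le C\,\E(S-T/2)^++C\int_{T/2-t_0}^\infty\bar v .
\end{equation}
This tends to $0$ uniformly in $F$ as $T\to\infty$. Thus, up to an error that is uniformly small in $L^2$, we may keep in $k^{-1/2}\sum_iM_i$ only the services beginning after $-T$.

The remaining sum is a martingale with differences of size $O(k^{-1/2})$. Its conditional variances add up to $k^{-1}\sum_i\int_{(-T,t_0]}h_{F_i}\,dB_i$. Replace the $h_{F_i}$ by step functions on a common grid of mesh $\epsilon$. By the bound on their total variation, the error is at most $C\epsilon$ in $L^1(\PP)$. Applying the version of \eqref{eqn:LLN} for $B_i$ to each cell, we see that
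\[
 \frac1k\sum_i\int_{(-T,t_0]}h_{F_i}(b)\,\big(B_i(db)-\mu_i\,db\big)\to0\qquad\text{in }L^1(\PP).
\]
Apply the martingale central limit theorem \cite[Chapter 3]{HH} conditionally on $A$, and then let $T\to\infty$, using \eqref{eqn:variance} and \eqref{eqn:htail}. This shows that the conditional characteristic function of $k^{-1/2}\sum_iM_i$ given $A$ converges in probability to that of the centered normal law with variance $\tau^2$. Together with the central limit theorem for $A$, this proves the convergence to $\hZ$.

By Lemma~\ref{lem:martingale} and \eqref{eqn:EH}, we also have $\E Z(0,r)^2/k\to\E\hZ(0,r)^2$. So $Z(0,r)^2/k$ is uniformly integrable for each $r$. From $I\le\kappa*\Xi$ and Minkowski's inequality,
\[
 \Big\|\Big(\frac I{\sqrt k}-\frac{2m}{\delta\sqrt k}-2n\Big)^+\Big\|_2\le2\int_0^\infty e_\delta(r)\,\Big\|\Big(\frac{|Z(0,r)|}{\sqrt k}-n\Big)^+\Big\|_2\,dr .
\]
The last norm is at most $C\sqrt r$, and it tends to $0$ uniformly in $k$ as $n\to\infty$. By dominated convergence, $I(0)^2/k$ is uniformly integrable.\qed

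\section{Proof of Lemma \ref{lem:profile}}
\label{app:profile}

Let $\phi$ be continuous, with $|\phi|\le1$ and $\int\phi\,d\theta=0$. Put $I^\phi=\sum_i\phi(F_i)I_i$ and $D^\phi=\sum_i\phi(F_i)D_i$. Since $|I^\phi|\le I$ and $\|I\|_2=O(\sqrt k)$, it suffices by stationarity to show that $I^\phi(0)=o_P(\sqrt k)$. Let $h=c/\sqrt k$, where $c$ is a large constant.

(a) Here $\sum_i\phi(F_i)\mu_i=o(k)$, so \eqref{eqn:local} gives
\begin{equation}
\label{eqn:Dphi}
 \sup_{0\le s\le h}\big|D^\phi[-s,0]\big|=o_P(\sqrt k).
\end{equation}
We may suppose that $I(0)>0$.

Consider first longest idle server first. Let $\tau$ be the longest elapsed idle time at time $0$. The idle servers are exactly those that made the completions in $[-\tau,0]$, one completion each. Thus, $I^\phi(0)=D^\phi[-\tau,0]$. If $\tau>h$, then $I(0)\ge\sum_iD_i(-h,0]=c\bar\mu\sqrt k+o_P(\sqrt k)$. So $\limsup_k\PP(\tau>h)$ is small for large $c$, and \eqref{eqn:Dphi} gives the result.

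Consider next random selection. List the arrivals and completions in $(-h,0]$. If $I$ vanishes somewhere in $[-h,0]$, start the list with the completion that last made $I$ positive. Let $x_n$ be the value of $I^\phi$ after the $n$-th listed event, so that $x_0$ is $0$ or $I^\phi(-h)$. Then
\[
 x_n=a_nx_{n-1}+\eta_n .
\]
For a completion at server $i$, we have $a_n=1$ and $\eta_n=\phi(F_i)$. For an arrival that finds $\ell$ idle servers, we have $a_n=1-1/\ell$, and $\eta_n$ is the average of $\phi$ over the idle servers minus its value at the selected one.

Taken over all arrivals in $(-h,0]$ that find an idle server, the variables of the second kind are martingale differences bounded by $2$. By Doob's inequality, their partial sums are uniformly $O_P(k^{1/4})$. Solving the recursion gives $I^\phi(0)=p_0x_0+\sum_np_n\eta_n$, where $p_n=\prod_{j>n}a_j\in[0,1]$ is nondecreasing in $n$. Summation by parts and \eqref{eqn:Dphi} show that
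\[
 \Big|\sum_np_n\eta_n\Big|\le\max_j\Big|\sum_{n\ge j}\eta_n\Big|=o_P(\sqrt k).
\]
Let $I^*=\sup_{[-h,0]}I$. By \eqref{eqn:local}, $I^*=I(0)+o_P(\sqrt k)$. If $x_0\ne0$, then all arrivals in $(-h,0]$ are listed, so
\[
 p_0|x_0|\le I^*e^{-A(-h,0]/I^*}\le\frac{(I^*)^2}{A(-h,0]}=\frac{I(0)^2}{c\bar\mu\sqrt k}+o_P(\sqrt k).
\]
Since $I(0)/\sqrt k$ is tight and $c$ is arbitrary, $I^\phi(0)=o_P(\sqrt k)$.

(b) Fix $\epsilon>0$. Let $I^\epsilon$ and $D^\epsilon$ be the sums of $I_i$ and $D_i$ over $i\le(1-\epsilon)k$. While $I^\epsilon>0$, every arrival decreases it by one. Hence
\[
 I^\epsilon(0)\le\sup_{0\le s\le h}\big(D^\epsilon[-s,0]-A[-s,0]\big)^++\big(I(-h)+D^\epsilon(-h,0]-A(-h,0]\big)^+ .
\]
The total service rate of these servers is at most $\lambda-\mu_-\epsilon k/2$ for large $k$. By \eqref{eqn:local}, the first term is $o_P(\sqrt k)$, and the second is at most $(I(-h)-c\mu_-\epsilon\sqrt k/2)^++o_P(\sqrt k)$. As $c$ is arbitrary, $I^\epsilon(0)=o_P(\sqrt k)$. Finally,
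\[
 |I^\phi(0)|\le I^\epsilon(0)+I(0)\max_{i>(1-\epsilon)k}|\phi(F_i)|,
\]
and $\phi(F_*)=0$. Letting $k\to\infty$ and then $\epsilon\downarrow0$ completes the proof.\qed

\end{document}
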